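\documentclass[reqno]{llncs}

\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\FG}{\mathsf{FG}}
\newcommand{\FIM}{\mathsf{FIM}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\eval}{\mathsf{val}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\PiE}{\Pi^{\mathsf{EXP}}_2}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcT}{\mathcal{T}}

\begin{document}

\title{Compressed word problems for endomorphism monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A finitely generated monoid of endomorphisms of a free group has a polynomial
time word problem. This paper studies its compressed word problem, where the
products of endomorphisms are given by straight-line programs. It is shown that
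this problem is $\PSPACE$-hard whenever the monoid contains the inner
automorphisms and an endomorphism with non-abelian image whose kernel has an
infinite orbit under the units of the monoid. In particular, adding any
non-injective endomorphism with non-abelian image to the automorphism group
yields a $\PSPACE$-hard compressed word problem. In every rank at least three
there is an example for which the word problem is in logspace and the compressed
word problem is $\PSPACE$-complete. The same gap is obtained for a finitely
presented, residually finite, torsion-free group. Finally, a finitely generated
monoid of endomorphisms of a free inverse monoid is presented whose word problem
is $\Pi^p_2$-complete and whose compressed word problem is complete for the
second universal level of the weak exponential hierarchy.
\end{abstract}

\section{Introduction}

The word problem for a finitely generated monoid is to decide whether two
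products of generators are equal. In the {\em compressed word problem}, the two
products are given by {\em straight-line programs} (SLPs), which can describe
words of exponential length. Plandowski \cite{Pla94} solved this problem for free
monoids in polynomial time, and Lohrey and Natterer \cite{LoNa26} recently placed
it in $\mathsf{TC}^1$. Polynomial time algorithms also exist for free groups
\cite{Loh06} and hyperbolic groups \cite{HLS}, and randomized ones for linear
groups \cite{LoSc07}. For free inverse monoids of rank at least two the problem
is $\Pi^p_2$-complete \cite{Loh11}. It is $\PSPACE$-complete for Thompson's
groups, the Grigorchuk group and certain wreath products \cite{BFLW}, and
$\mathsf{EXPSPACE}$-complete for a certain automaton group \cite{WaWe}.

In this paper, we are concerned with {\em endomorphism monoids}, which provide
the main algebraic motivation for compressed word problems. The image of a
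generator under a product of $n$ fixed endomorphisms has an SLP of size $O(n)$.
Schleimer \cite{Sch08} used this to solve the word problem for the automorphism
group of a free group in polynomial time. The argument works for every finitely
generated monoid of endomorphisms. One would like to know whether this transfer
preserves the stronger property that it starts from: does a tractable compressed
word problem pass from a monoid to its monoids of endomorphisms? The images of
the generators are then compressed twice and can have doubly exponential length.

Our first main result gives a negative answer for free groups (unless
$\mathsf{P}=\PSPACE$), together with an algebraic criterion. Let $M$ be a
finitely generated monoid of endomorphisms of a free group that contains the
inner automorphisms. If some $\rho\in M$ has non-abelian image and the orbit of
$\ker\rho$ under the units of $M$ is infinite, then the compressed word problem
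for $M$ is $\PSPACE$-hard (Thm.~\ref{thm:main}). This applies to the monoid
generated by all automorphisms and {\em any} non-injective endomorphism with
non-abelian image (Cor.~\ref{cor:aut}). It also applies to a monoid with a
logspace word problem, for which we obtain $\PSPACE$-completeness
(Thm.~\ref{thm:complete}).

Our second result transfers this gap to a finitely presented, residually finite,
torsion-free group (Thm.~\ref{thm:group}). The finitely presented examples in
\cite{BFLW} are not residually finite, and the residually finite ones are not
finitely presented. The finitely presented residually finite groups of
\cite{KMS17} owe their complexity to the ordinary word problem.

We then turn to free inverse monoids, where both levels can be classified
exactly. For a fixed finitely generated monoid of endomorphisms, the word problem
is $\Pi^p_2$-complete and the compressed word problem is $\PiE$-complete
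(Thm.~\ref{thm:fim}). So the hardness found in \cite{Loh11} is inherited by an
uncompressed word problem, and the compressed problem is unconditionally outside
$\mathsf{NP}$.

Two questions are not settled here. We do not determine the complexity of the
compressed word problem for the automorphism group itself; see
Section~\ref{S aut} for an obstacle. Moreover, for an arbitrary $M$ as in
Thm.~\ref{thm:main}, the only upper bound that we have is $\EXPTIME$.

Our proofs draw on several earlier ideas. Simulating gates by commutators goes
back to Barrington \cite{Bar89} and was used for compressed words in
\cite{Loh06}. In \cite{BFLW}, an SLP shifts and multiplies finitely supported
functions from $\Z$ to a free group. We use instead the functions
$k\mapsto\rho\varphi^k(w)$, where $\varphi$ is an automorphism, and keep track
only of their zero sets. These form a circuit over sets of integers, as studied
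in \cite{McWa07}. The group in Thm.~\ref{thm:group} is modelled on the
constructions of Mihailova \cite{Mih58} and of Formanek and Procesi
\cite{FoPr92}. The representation of sets of numbers by Munn trees is taken from
\cite{Loh11}.

\section{Preliminaries}

Throughout, $\Gamma$ is a finite alphabet and $\Gamma^{-1}$ is a set of formal
inverses. We write $[x,y]=xyx^{-1}y^{-1}$. For a monoid $N$, we denote by
$\End(N)$ its monoid of endomorphisms and by $\Aut(N)$ its group of
automorphisms. Products are compositions: $(\alpha\beta)(x)=\alpha(\beta(x))$.
When we define an endomorphism of a free object, all generators that are not
mentioned are fixed. A {\em unit} of a monoid $M$ is an element with an inverse
in $M$. For sets of integers, $S+S'=\{s+s'\mid s\in S,\ s'\in S'\}$ and
$S+k=S+\{k\}$.

\paragraph{\bf Complexity theory:}
See \cite{Pap94} for background. Unless stated otherwise, hardness refers to
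logspace many-one reductions. The class $\Pi^p_2$ consists of the languages
accepted in polynomial time by alternating machines that first branch universally
and then existentially. Replacing polynomial time by time $2^{n^{O(1)}}$ gives
the class $\PiE$. It has complete problems and contains $\mathsf{NEXPTIME}$.
Hence no $\PiE$-hard problem belongs to $\mathsf{NP}$.

\section{Free groups}

Let $\FG(\Gamma)$ be the free group with basis $\Gamma$. Its word problem is in
logspace \cite{LiZa77}. We use the following classical facts, see \cite{LySc77}.
\begin{enumerate}[(F1)]
\item Commuting elements of a free group lie in a common cyclic subgroup.
Commutation is transitive on nontrivial elements. If $x\neq1$ commutes with
$gxg^{-1}$, then $x$ commutes with $g$. If $x^2=y^2$, then $x=y$.
\item If $x^2y^2=z^2$ in a free group, then $x,y,z$ commute pairwise
\cite{Lyn59}.
\item Subgroups of free groups are free. A surjective homomorphism between free
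groups of the same finite rank is injective.
\item (Magnus) If $H$ is free, $I$ is the augmentation ideal of $\C[H]$, and
$h-1\in I^c$ for all $c$, then $h=1$.
\end{enumerate}
Conjunctions and disjunctions of equations in a free group can be expressed by
single equations. This is due to Mal'cev and Gurevich, see \cite{KhMy98}. We need
a version in which the two constants may vary, so we include a proof. Let
\begin{align*}
A(x,y) &= x^2\,p\,x^2p^{-1}\,(yqyq^{-1})^{-2},\\
O(x,y) &= A\bigl([x,y],\,A([x,pyp^{-1}],[x,qyq^{-1}])\bigr).
\end{align*}

\begin{lemma}\label{lem:gates}
Let $x,y,p,q$ be elements of a free group with $[p,q]\neq1$. Then $A(x,y)=1$ if
and only if $x=1$ and $y=1$, and $O(x,y)=1$ if and only if $x=1$ or $y=1$.
\end{lemma}

\begin{proof}
Both ``if'' directions are clear. Assume that $A(x,y)=1$ and put $z=yqyq^{-1}$.
Then $x^2(pxp^{-1})^2=z^2$ and $(yq)^2=zq^2$.

Suppose that $x\neq1$. By (F2) and (F1), $x$ commutes with $p$. Hence $z^2=x^4$
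and $z=x^2$. Thus $(yq)^2=x^2q^2$, and $x$ commutes with $q$ by (F2).
Transitivity gives $[p,q]=1$, a contradiction. So $x=1$. It follows that $z=1$,
$(yq)^2=q^2$, and $y=1$.

Now assume that $O(x,y)=1$ and $x\neq1\neq y$. By the first part, $x$ commutes
with $y$, $pyp^{-1}$ and $qyq^{-1}$. By (F1), $y$ commutes with $p$ and with $q$.
This again gives $[p,q]=1$.
\qed
\end{proof}
Let $F=\FG(\Gamma)$. An automorphism of $F$ is {\em trivial modulo $3$} if it
induces the identity on the $\mathbb{F}_3$-vector space $F/F^3[F,F]$. These
automorphisms form a subgroup of finite index in $\Aut(F)$. The next lemma is an
application of the well-known Minkowski--Serre argument.

\begin{lemma}\label{lem:periodic}
Let $N$ be a normal subgroup of $F$ such that $F/N$ is free, and let
$\varphi\in\Aut(F)$ be trivial modulo $3$. If $\varphi^k(N)\subseteq N$ for some
$k\neq0$, then $\varphi(N)=N$.
\end{lemma}

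\begin{proof}
The groups $F/\varphi^k(N)$ and $F/N$ are free of the same finite rank. Hence
$\varphi^k(N)=N$ by (F3), and we may assume that $k\geq1$.

Fix $c\geq1$. Let $I$ be the augmentation ideal of $\C[F]$, and let $\Phi$ be the
linear map induced by $\varphi$ on the finite-dimensional algebra $\C[F]/I^c$.
Each $I^j/I^{j+1}$ is a quotient of the $j$-th tensor power of
$F/[F,F]\otimes\C$. So the eigenvalues of $\Phi$ are products of eigenvalues of
the action of $\varphi$ on $F/[F,F]$. The integer matrix of this action and its
inverse are congruent to the identity modulo $3$. Consequently, every quotient
$\zeta$ of two eigenvalues of $\Phi$ has the form $1+3\gamma$ for an algebraic
integer $\gamma$. If $\zeta^k=1$, then all conjugates of $\gamma$ have absolute
value at most $2/3$. Taking the norm shows that $\gamma=0$.

Thus $z\mapsto z^k$ is injective on the spectrum of $\Phi$, which does not
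contain $0$. Take a polynomial $P$ that agrees to sufficiently high order, at
each point $\lambda^k$ with $\lambda$ an eigenvalue, with the branch of the
$k$-th root that has value $\lambda$ there. Then $\Phi=P(\Phi^k)$.

Let $J$ be the ideal of $\C[F]/I^c$ generated by all $n-1$ with $n\in N$. It is
invariant under $\Phi^k$ and hence under $\Phi$. Therefore, for $n\in N$, the
image of $\varphi(n)-1$ in $\C[F/N]$ lies in the $c$-th power of the augmentation
ideal. As $c$ was arbitrary, (F4) gives $\varphi(n)\in N$. Hence
$N=\varphi^k(N)\subseteq\varphi(N)\subseteq N$.
\qed
\end{proof}

\section{Inverse monoids}

We denote by $\FIM(\Gamma)$ the free inverse monoid on $\Gamma$. Every map
$\Gamma\to\FIM(\Gamma)$ extends uniquely to an endomorphism. For a word $u$ over
$\Gamma\cup\Gamma^{-1}$, let $r(u)$ be its freely reduced form. The {\em Munn
tree} of $u$ is $\MT(u)=\{r(v)\mid v\text{ is a prefix of }u\}$.

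\begin{theorem}[\cite{Mun74}]\label{thm:munn}
Two words $u,v$ are equal in $\FIM(\Gamma)$ if and only if $r(u)=r(v)$ and
$\MT(u)=\MT(v)$.
\end{theorem}
Fix distinct letters $p,e\in\Gamma$. For a finite non-empty set
$S\subseteq\mathbb{N}$ define the idempotent
$$
\langle S\rangle=\prod_{s\in S}p^see^{-1}p^{-s}.
$$
Its Munn tree is $\{p^i\mid0\leq i\leq\max S\}\cup\{p^se\mid s\in S\}$. By
Thm.~\ref{thm:munn}, $\langle S\rangle$ determines $S$, and for $k\geq0$ we have
\begin{equation}\label{eq:combs}
\langle S\rangle\langle S'\rangle=\langle S\cup S'\rangle,
\qquad
p^k\langle S\rangle p^{-k}=\langle S+k\rangle .
\end{equation}

\section{Straight-line programs}

An SLP $\dA$ over an alphabet $\Sigma$ is a sequence of definitions
$X_i\to\alpha_i$ ($1\leq i\leq n$), where $\alpha_i$ is a word over
$\Sigma\cup\{X_1,\ldots,X_{i-1}\}$. Expanding $X_n$ gives a word
$\eval(\dA)\in\Sigma^*$. The size of $\dA$ is $\sum_i|\alpha_i|$. A power of a
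variable with a binary coded exponent can be defined by repeated squaring. Over a
group, we can also use inverses of variables, by keeping a second variable for
each inverse.

The {\em compressed word problem} for a monoid $M$ with finite generating set
$\Sigma$ is the following problem:

\medskip
\noindent
INPUT: SLPs $\dA_1$ and $\dA_2$ over $\Sigma$.

\noindent
QUESTION: Do $\eval(\dA_1)$ and $\eval(\dA_2)$ represent the same element of $M$?

\medskip
\noindent
Up to logspace reductions, it does not depend on $\Sigma$.

\begin{theorem}\label{thm:known}
The following holds:
\begin{enumerate}[(a)]
\item The compressed word problem for $\FG(\Gamma)$ is in $\mathsf{P}$
\cite{Loh06}.
\item The compressed word problem for $\FIM(\Gamma)$ is in $\Pi^p_2$
\cite{Loh11}.
\item If the word problem for a finitely generated monoid is in logspace, then
its compressed word problem is in $\PSPACE$ \cite[Lemma~1]{Loh11}.
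\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:upper}
Let $N$ be $\FG(\Gamma)$ or $\FIM(\Gamma)$, and let $M$ be a finitely generated
submonoid of $\End(N)$. Given generators $\varphi_1,\ldots,\varphi_n$ of $M$, we
obtain SLPs for the elements $\varphi_1\cdots\varphi_n(x)$ as in \cite{Sch08}.
For $x\in\Gamma\cup\Gamma^{-1}$, put $X_{0,x}\to x$, and define $X_{i,x}$ by a
fixed word for $\varphi_i(x)$ with each letter $z$ replaced by $X_{i-1,z}$. So
the word problem for $M$ is in $\mathsf{P}$ in the first case and in $\Pi^p_2$ in
the second. Expanding the input shows that the compressed word problem for $M$ is
in $\EXPTIME$ and in $\PiE$, respectively.
\end{remark}

\section{Compressed word problems in $\End(\FG(\Gamma))$}

Let $F=\FG(\Gamma)$. For $w\in F$, let $\iota_w$ be the inner automorphism
$x\mapsto wxw^{-1}$. Every $\alpha\in\End(F)$ satisfies
\begin{equation}\label{eq:inner}
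\alpha\,\iota_w=\iota_{\alpha(w)}\,\alpha .
\end{equation}

\begin{theorem}\label{thm:main}
Let $M$ be a finitely generated submonoid of $\End(F)$ that contains all inner
automorphisms. Assume that some $\rho\in M$ has non-abelian image and that the
orbit of $\ker\rho$ under the group of units of $M$ is infinite. Then the
compressed word problem for $M$ is $\PSPACE$-hard.
\end{theorem}
For $\varphi\in\Aut(F)$, let $F\rtimes_\varphi\langle t\rangle$ be the semidirect
product of $F$ with the infinite cyclic group $\langle t\rangle$, where
$twt^{-1}=\varphi(w)$. The theorem rests on the following proposition.

\begin{proposition}\label{prop:key}
Fix $\rho\in\End(F)$ with non-abelian image and kernel $N$. Fix
$\varphi\in\Aut(F)$ that is trivial modulo $3$ and satisfies $\varphi(N)\neq N$.
From a closed quantified Boolean formula $\psi$ one can compute in logspace an
SLP over $\Gamma\cup\Gamma^{-1}\cup\{t,t^{-1}\}$ whose value in
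$F\rtimes_\varphi\langle t\rangle$ is an element $w\in F$ such that $\rho(w)=1$
if and only if $\psi$ is true.
\end{proposition}

\begin{proof}
For $w\in F$ define
$$
Z(w)=\{k\in\Z\mid\rho\varphi^k(w)=1\}.
$$
We first show that a constant number of group operations suffices to intersect,
unite and shift these sets, and that $\{0\}$ is one of them.

The group $H=\rho(F)$ is free of rank at least two. Choose $p,q\in F$ such that
$\rho(p)$ and $\rho(q)$ are distinct members of a basis of $H$. Since $\varphi$
is trivial modulo $3$, the images of $\rho\varphi^k(p)$ and $\rho\varphi^k(q)$ in
$H/H^3[H,H]$ do not depend on $k$. These images are linearly independent. By
(F1), $\rho\varphi^k(p)$ and $\rho\varphi^k(q)$ do not commute, for any $k\in\Z$.
Use $p$ and $q$ as the constants in the words $A$ and $O$. Applying
Lemma~\ref{lem:gates} after each of the homomorphisms $\rho\varphi^k$, we get
\begin{equation}\label{eq:bool}
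Z(A(v,w))=Z(v)\cap Z(w),\qquad Z(O(v,w))=Z(v)\cup Z(w)
\end{equation}
for all $v,w\in F$. Moreover, for $j\in\Z$,
\begin{equation}\label{eq:shift}
Z(t^jwt^{-j})=Z(\varphi^j(w))=Z(w)-j .
\end{equation}
Since $F/N\cong H$ is finitely presented, $N$ is the normal closure of finitely
many elements $n_1,\ldots,n_\ell$. By \eqref{eq:bool} there is a fixed $w_0\in F$
with
$$
Z(w_0)=\bigcap_{i=1}^{\ell}Z(n_i)=\{k\in\Z\mid\varphi^k(N)\subseteq N\}=\{0\}.
$$
The last equality holds by Lemma~\ref{lem:periodic}.

Now let $\psi=Q_0x_0\cdots Q_{n-1}x_{n-1}:\theta$, where $\theta$ is in
conjunctive normal form with at least one clause and no empty clause. We identify
an assignment with the number $\sum_ix_i2^i$. For $\beta\in\{0,1\}$, the set of
assignments with $x_i=\beta$ is
$$
\beta2^i+\sum_{j\neq i}\{0,2^j\}.
$$
It is obtained from $\{0\}$ by one shift and $n-1$ steps of the form
$S\mapsto S\cup(S+2^j)$. From these $2n$ sets we obtain the set $S_n$ of
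satisfying assignments of $\theta$, with one union or intersection for each
connective. For $i=n-1,\ldots,0$ put
$$
S_i=\begin{cases}
S_{i+1}\cup(S_{i+1}-2^i)&\text{ if }Q_i=\exists,\\
S_{i+1}\cap(S_{i+1}-2^i)&\text{ if }Q_i=\forall.
\end{cases}
$$
Let $0\leq k<2^i$ encode an assignment to $x_0,\ldots,x_{i-1}$. Its two
extensions to $x_i$ are encoded by $k$ and $k+2^i$. By downward induction on $i$,
we have $k\in S_i$ if and only if $Q_ix_i\cdots Q_{n-1}x_{n-1}:\theta$ holds
under $k$. In particular, $\psi$ is true if and only if $0\in S_0$.

We have obtained $S_0$ from $\{0\}$ by $O(n^2+|\theta|)$ unions, intersections
and shifts by numbers $\pm2^j$ with $j<n$. The SLP has variables for the powers
$t^{\pm2^j}$ and, for each intermediate set, a variable and its inverse. Starting
with $w_0$, these are defined according to \eqref{eq:bool} and \eqref{eq:shift}.
All right-hand sides have bounded length, and they can be written down in
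logspace. The final value $w$ lies in $F$ and satisfies $Z(w)=S_0$. Hence $\psi$
is true if and only if $\rho(w)=1$.
\qed
\end{proof}

\noindent
{\em Proof of Thm.~\ref{thm:main}.}
The units of $M$ that are trivial modulo $3$ have finite index in the group of
all units. As the orbit of $N=\ker\rho$ is infinite, one of them, say $\varphi$,
satisfies $\varphi(N)\neq N$. By \eqref{eq:inner}, the assignments
$w\mapsto\iota_w$ and $t\mapsto\varphi$ define a homomorphism from
$F\rtimes_\varphi\langle t\rangle$ to $M$.

Replace each terminal of the SLP from Prop.~\ref{prop:key} by a fixed word over
the generators of $M$ for its image. This gives an SLP for $\iota_w$, and hence
one for $\rho\,\iota_w=\iota_{\rho(w)}\,\rho$. This endomorphism equals $\rho$ if
and only if $\rho(w)$ is central in the non-abelian free group $\rho(F)$, i.e.,
if and only if $\rho(w)=1$. We have thus reduced the $\PSPACE$-complete truth
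problem for quantified Boolean formulas to the compressed word problem for $M$.
\qed

\medskip
\noindent
By Nielsen's theorem, $\Aut(F)$ is finitely generated.

\begin{corollary}\label{cor:aut}
Let $\rho\in\End(F)$ be non-injective with non-abelian image. Then the monoid
generated by $\Aut(F)$ and $\rho$ has a $\PSPACE$-hard compressed word problem.
\end{corollary}

\begin{proof}
Let $r=|\Gamma|$ and let $h$ be the rank of $\rho(F)$. By (F3), $2\leq h<r$. The
image of $\ker\rho$ in $F/[F,F]=\Z^r$ is the kernel of a surjection
$\Z^r\to\Z^h$, so it is a non-zero proper direct summand. Its orbit under
$\mathsf{GL}_r(\Z)$ is infinite, and $\Aut(F)$ maps onto $\mathsf{GL}_r(\Z)$. Now
apply Thm.~\ref{thm:main}.
\qed
\end{proof}
Such a $\rho$ exists exactly when $|\Gamma|\geq3$. For a concrete example, let
$a,b,y\in\Gamma$ be distinct and define
\begin{equation}\label{eq:example}
\tau:y\mapsto ya,\qquad\rho:y\mapsto1 .
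\end{equation}

\begin{theorem}\label{thm:complete}
Let $|\Gamma|\geq3$, and let $M$ be generated by $\tau$, $\tau^{-1}$, $\rho$ and
the $\iota_x$ with $x\in\Gamma\cup\Gamma^{-1}$. The word problem for $M$ is in
logspace, and the compressed word problem for $M$ is $\PSPACE$-complete.
\end{theorem}

\begin{proof}
We have $\rho(y)=1$ and $\rho\tau^k(y)=a^k$. So no non-zero power of $\tau$
preserves $\ker\rho$, and Thm.~\ref{thm:main} gives the lower bound. By
Thm.~\ref{thm:known}(c), it remains to solve the word problem in logspace.

A product $\pi$ of factors $\tau^{\pm1}$ and $\rho$ fixes every generator except
$y$. If $\rho$ does not occur, then $\pi(y)=ya^k$, where $k$ is the exponent sum
of $\tau$. Otherwise $\pi(y)=a^k$, where $k$ is the exponent sum of $\tau$ to the
right of the last $\rho$.

Now take an arbitrary product of generators, and let
$\iota_{x_1},\ldots,\iota_{x_m}$ be its inner factors from left to right. Let
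$\pi_i$ be the product of the non-inner factors to the left of the $i$-th inner
factor, and let $\pi$ be the product of all non-inner factors. By
\eqref{eq:inner}, the whole product equals $\iota_c\,\pi$ with
$c=\pi_1(x_1)\cdots\pi_m(x_m)$. Hence a word for the image of each generator can
be computed in logspace. These words can be compared in logspace by
\cite{LiZa77}.
\qed
\end{proof}

\section{Compressed word problem for a residually finite group}

\begin{theorem}\label{thm:group}
There exists a finitely presented, residually finite, torsion-free group whose
word problem is in logspace and whose compressed word problem is
$\PSPACE$-complete.
\end{theorem}

\begin{proof}
Let $F=\FG(\{a,b,y\})$ and $E=\FG(\{a,b\})$. Take $\tau$ and $\rho$ from
\eqref{eq:example}, and regard $\rho$ as a homomorphism onto $E$. Put
$$
G=F\rtimes_\tau\langle t\rangle,\qquad K=G\times E,\qquad
H=\{(w,\rho(w))\mid w\in F\}\leq K .
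$$
The subgroup $H$ is generated by $(a,a)$, $(b,b)$ and $(y,1)$. So the
HNN-extension
$$
\Lambda=\langle K,s\mid sh=hs\ (h\in H)\rangle
$$
is finitely presented. The conjugate $s_{kH}=ksk^{-1}$ depends only on the coset
$kH$, and comparing presentations gives
\begin{equation}\label{eq:semidirect}
\Lambda=\FG(K/H)\rtimes K .
\end{equation}
Here $\FG(K/H)$ has the basis $\{s_{kH}\mid kH\in K/H\}$, which $K$ permutes by
left multiplication. In particular, $\Lambda$ is torsion-free.

\medskip
\noindent
{\em Residual finiteness.}
Every subgroup of finite index in $F$ contains a characteristic subgroup $C$ of
finite index. The group $(F/C)\rtimes\Z/n\Z$ is a finite quotient of $G$ whenever
$n$ is a positive multiple of the order of $\tau$ on $F/C$. As free groups are
residually finite, so are $G$ and $K$.

We claim that for each $k\in K\setminus H$ there is a finite quotient of $K$ in
which the image of $k$ is outside the image of $H$. If the $t$-exponent $j$ of
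$k$ is non-zero, take $\Z/n\Z$ with $n>|j|$. Otherwise $k=(w,v)$ with $w\in F$
and $v\neq\rho(w)$. Choose a homomorphism $\eta$ from $E$ onto a finite group
$\bar E$ with $\eta(v)\neq\eta\rho(w)$, and choose $C\subseteq\ker\eta\rho$. In
$((F/C)\rtimes\Z/n\Z)\times\bar E$, the image of $H$ is the graph of the map
$F/C\to\bar E$ induced by $\eta\rho$. It does not contain the image of $k$.

Let $1\neq g\in\Lambda$. If the projection of $g$ to $K$ is nontrivial, then $g$
survives in a finite quotient of $K$. Otherwise $g$ is a non-empty reduced word
in $\FG(K/H)$. By the claim, the finitely many cosets that occur in it remain
distinct in $\bar K/\bar H$ for some finite quotient $\bar K$ of $K$, where
$\bar H$ is the image of $H$. Then $g$ survives in
$\FG(\bar K/\bar H)\rtimes\bar K$. This group is virtually free and therefore
residually finite.

\medskip
\noindent
{\em Word problem.}
A word over the generators of $G$ can be rewritten in logspace as $wt^j$ with $w$
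a word over the generators of $F$. For this, replace each letter $y^{\pm1}$ by
$(ya^i)^{\pm1}$, where $i$ is the $t$-exponent of the preceding prefix. By
\cite{LiZa77}, equality in $K$ and membership in $H$ are thus decidable in
logspace.

Consider a word $u_0s^{\epsilon_1}u_1\cdots s^{\epsilon_m}u_m$, where
$\epsilon_i=\pm1$ and the $u_i$ are words over the generators of $K$. Let
$k_i=u_0\cdots u_{i-1}$. By \eqref{eq:semidirect}, the word is trivial if and
only if $k_{m+1}=1$ and $s_{k_1H}^{\epsilon_1}\cdots s_{k_mH}^{\epsilon_m}=1$.
Compute in logspace the least $j(i)$ with $k_{j(i)}H=k_iH$. The elements
$a^jba^{-j}$ freely generate a subgroup of $E$. So the second condition is
equivalent to $\prod_ia^{j(i)}b^{\epsilon_i}a^{-j(i)}=1$ in $E$, which can be
checked in logspace.

\medskip
\noindent
{\em Compressed word problem.}
The upper bound follows from Thm.~\ref{thm:known}(c). For the lower bound, apply
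Prop.~\ref{prop:key} with $\varphi=\tau^3$ and replace $t$ by $t^3$ in the
resulting SLP. This gives an SLP over the generators of $G$ for $w\in F$. By
\eqref{eq:semidirect}, $[(w,1),s]=1$ in $\Lambda$ if and only if $(w,1)\in H$,
i.e., if and only if $\rho(w)=1$.
\qed
\end{proof}

\section{Word problems in $\End(\FIM(\Gamma))$}

In a free inverse monoid, \eqref{eq:combs} lets us shift a set by conjugation.
This gives stronger lower bounds, which match the upper bounds from
Remark~\ref{rem:upper}.

\begin{theorem}\label{thm:fim}
For $|\Gamma|\geq4$ there exists a finitely generated submonoid $M$ of
$\End(\FIM(\Gamma))$ such that:
\begin{enumerate}[(a)]
\item The word problem for $M$ is $\Pi^p_2$-complete.
\item The compressed word problem for $M$ is $\PiE$-complete.
\end{enumerate}
\end{theorem}
For (b) we use tilings. A {\em tile} is a tuple
$\theta=(\theta_W,\theta_E,\theta_S,\theta_N)$ of colours for the west, east,
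south and north side of a unit square. In a {\em tiling}, adjacent tiles agree on
their common side.

Let $L\in\PiE$. There are a polynomial $d$ and a nondeterministic one-tape
machine with the following properties, where $T=2^{d(|x|)}$. The machine starts
on a tape $\triangleright\,x\#u\,\triangleleft$ of length $T$, where $u$ is a bit
string. It stays on this tape, halts in fewer than $T^2$ steps, and erases the
tape if it accepts. We have $x\in L$ if and only if it accepts for every $u$.
Indeed, it reads the universal choices from a prefix of $u$ and uses the rest of
the tape as work space. The standard translation of computations into tilings
\cite{vEB97}, with one row for each step, now gives the following.

\begin{lemma}\label{lem:tiles}
For every $L\in\PiE$ there are a finite set $\mcT$ of tiles with colours in
$\{0,\ldots,m\}$, $m\geq3$, a polynomial $d$, and a logspace computable map
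$x\mapsto c_1\cdots c_\ell\in\{0,\ldots,m\}^*$ such that the following holds with
$T=2^{d(|x|)}>\ell+1$. We have $x\in L$ if and only if for every
$u\in\{1,2\}^{T-\ell-1}$ the rectangle of width $T$ and height $T^2$ has a tiling
by $\mcT$ with south side $c_1\cdots c_\ell\,u\,3$ and colour $0$ on the other
three sides.
\end{lemma}

\noindent
{\em Proof of Thm.~\ref{thm:fim}.}
Only the lower bounds remain to be shown. Let $p,q,e,f\in\Gamma$ be distinct. The
generators of $M$ are the finitely many endomorphisms that occur below.

It helps to read a product of endomorphisms from left to right as a program.
After the prefix $\sigma$, the {\em register} $z\in\Gamma$ holds $\sigma(z)$. The
next factor $\alpha$ updates all registers simultaneously, since $\sigma\alpha(z)$
is the word $\alpha(z)$ evaluated at the current contents.

Both reductions begin with
$$
\mathsf{init}:\quad q\mapsto p,\quad e\mapsto ee^{-1},\quad f\mapsto ee^{-1},
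$$
after which $e$ and $f$ hold $\langle\{0\}\rangle$. They produce a program
$\sigma$ with $\sigma(e)=\langle U\rangle$ and $\sigma(f)=\langle V\rangle$ for
certain sets $U$ and $V$. Let $\mu:e\mapsto ef$ and $\nu:e\mapsto f$. By
\eqref{eq:combs},
\begin{equation}\label{eq:inclusion}
\sigma\mu=\sigma\nu\quad\Longleftrightarrow\quad U\subseteq V .
\end{equation}

For (a) we start, as in \cite{Loh11}, from a $\Pi^p_2$-complete problem of
\cite{BKLPR02}. Given binary coded natural numbers $u_1,\ldots,u_m$,
$v_1,\ldots,v_n$ and $g$, it asks whether for every $x\in\{0,1\}^m$ there is
$y\in\{0,1\}^n$ with $\sum_ix_iu_i+\sum_jy_jv_j=g$. Replacing each $x_i$ by
$1-x_i$ turns this into $U\subseteq V$ for
$$
U=g+\sum_{i=1}^m\{0,u_i\},\qquad V=\sum_{i=1}^mu_i+\sum_{j=1}^n\{0,v_j\}.
$$
With the endomorphisms $q\mapsto1$, $q\mapsto q^2$ and $q\mapsto qp$ we can load
$p^k$ into register $q$ by a program whose length is linear in the bit length of
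$k$. If $e$ holds $\langle S\rangle$, then $e\mapsto qeq^{-1}$ changes $S$ to
$S+k$, and $e\mapsto eqeq^{-1}$ changes $S$ to $S+\{0,k\}$. The same applies to
$f$. So a program $\sigma$ for $U$ and $V$ can be written down in logspace, and
(a) follows from \eqref{eq:inclusion}.

For (b), apply Lemma~\ref{lem:tiles} to a fixed $\PiE$-complete language, and let
$B=m+1$. Give the cell in row $i$ and column $j$ ($0\leq i<T^2$, $0\leq j<T$) the
number $k=i(T+1)+j$. One number is skipped after each row. For a tile $\theta$,
not necessarily from $\mcT$, define
\begin{multline*}
\omega(\theta,k)=\theta_WB^{2k}+\theta_SB^{2k+1}+(m-\theta_E)B^{2k+2}\\
+(m-\theta_N)B^{2(k+T+1)+1}.
\end{multline*}
For a colour $c$ let $\hat c=(0,0,c,0)$. For a cell $k$ in row $0$, let $C_k$ be
the set of colours that Lemma~\ref{lem:tiles} allows on its south side. Thus
$C_k$ is $\{c_{k+1}\}$, $\{1,2\}$ or $\{3\}$. For all other cells let
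$C_k=\{0\}$. Summing over all cells, put
$$
U=\sum_k\{\omega(\hat c,k)\mid c\in C_k\},\qquad
V=\sum_k\{\omega(\theta,k)\mid\theta\in\mcT\}.
$$

We claim that $x\in L$ if and only if $U\subseteq V$. Choose $\gamma_k\in C_k$
and $\theta^k\in\mcT$ for every cell $k$. The difference
$\sum_k\omega(\theta^k,k)-\sum_k\omega(\hat\gamma_k,k)$ equals
$$
\sum_k\Bigl(\theta^k_WB^{2k}-\theta^k_EB^{2k+2}
+(\theta^k_S-\gamma_k)B^{2k+1}-\theta^k_NB^{2(k+T+1)+1}\Bigr).
$$
The powers of $B$ that occur here correspond bijectively to the unit edges of the
grid. For an interior edge, the coefficient is the difference of the two colours
on it. For a boundary edge it is, up to sign, the difference between its colour
and the prescribed one, namely $\gamma_k$ on the south side and $0$ elsewhere.
All coefficients have absolute value less than $B$, so the sum vanishes only if
they all vanish. Hence $\sum_k\omega(\hat\gamma_k,k)$ belongs to $V$ if and only
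if there is a tiling with the chosen south side and colour $0$ on the other three
sides. This proves the claim.

It remains to produce $U$ and $V$. For a tile $\theta$ let
$$
z_\theta=p^{\,\theta_W+B\theta_S+B^2(m-\theta_E)}\;q^{\,B(m-\theta_N)} .
$$
Define $\chi_0:q\mapsto q^{B^2}$ and $\chi:p\mapsto p^{B^2},\ q\mapsto q^{B^2}$.
For a non-empty set $C$ of colours, define $\varphi_C$ by
$$
p\mapsto p^{B^2},\quad q\mapsto q^{B^2},\quad
e\mapsto\prod_{c\in C}z_{\hat c}\,e\,z_{\hat c}^{-1},\quad
f\mapsto\prod_{\theta\in\mcT}z_\theta\,f\,z_\theta^{-1}.
$$
These endomorphisms do not depend on $x$. Consider the program
$$
\sigma=\mathsf{init}\;\chi_0^{T+1}\;
\varphi_{\{c_1\}}\cdots\varphi_{\{c_\ell\}}\,
\varphi_{\{1,2\}}^{\,T-\ell-1}\,\varphi_{\{3\}}\,\chi\;
\bigl(\varphi_{\{0\}}^{\,T}\,\chi\bigr)^{T^2-1}.
$$
It executes $\varphi_{C_k}$ for each cell $k$ in increasing order, and $\chi$ for
each skipped number. Just before the step for cell $k$, the registers $p$ and $q$
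hold $p^{B^{2k}}$ and $p^{B^{2(k+T+1)}}$. So $z_\theta$ evaluates to
$p^{\omega(\theta,k)}$. By \eqref{eq:combs}, this step adds the $k$-th summand of
$U$ to the set stored in $e$ and the $k$-th summand of $V$ to the set stored in
$f$. Hence $\sigma(e)=\langle U\rangle$ and $\sigma(f)=\langle V\rangle$. All
exponents in the definition of $\sigma$ have polynomially many bits, and an SLP
for $\sigma$ can be computed from $x$ in logspace. Now (b) follows from
\eqref{eq:inclusion}.
\qed

\section{Automorphism groups}\label{S aut}

The proof of Thm.~\ref{thm:main} uses $\rho$ only once. It shows that, for a
compressed product $\alpha$ of automorphisms, deciding $\rho\alpha=\rho$ is
$\PSPACE$-hard. We do not know the complexity of deciding $\alpha=1$.

The polynomial time algorithms for compressed words in free groups
\cite{Loh06,Sch08} compute reduced words together with their lengths. The
following observation shows that this is not feasible for compressed
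automorphisms, unless $\mathsf{P}=\mathsf{P}^{\#\mathsf{P}}$.

\begin{proposition}
Let $F=\FG(\{a,b,y\})$. Given an SLP for $\alpha\in\Aut(F)$, it is
$\#\mathsf{P}$-hard under polynomial time Turing reductions to compute the length
of the reduced word for $\alpha(b)$.
\end{proposition}

\begin{proof}
Let $u_1,\ldots,u_n,c$ be binary coded integers, and write
$u\cdot x=\sum_iu_ix_i$. In $F\rtimes_\tau\langle t\rangle$ define $X_0=y$ and
$X_i=X_{i-1}t^{u_i}X_{i-1}t^{-u_i}$. Then
$$
w=t^{-c}X_nt^c=\prod_{x\in\{0,1\}^n}y\,a^{u\cdot x-c}
$$
for a suitable order of the factors. This word is reduced and does not contain
$b$. As in the proof of Thm.~\ref{thm:main}, we obtain an SLP for $\iota_w$. The
reduced length of $\iota_w(b)$ is
$$
\lambda(c)=1+2^{n+1}+2\sum_x|u\cdot x-c| .
$$
Therefore $\lambda(c-1)+\lambda(c+1)-2\lambda(c)$ is four times the number of
$x\in\{0,1\}^n$ with $u\cdot x=c$. Counting the solutions of a subset sum
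instance is $\#\mathsf{P}$-complete.
\qed
\end{proof}

\end{document}
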